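\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\FM}{FM}

\title[Fourier--Mukai duality by counting dimensions]
{Fourier--Mukai duality for non-commutative complex tori
by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okuda proved that a non-commutative complex torus at roots of unity is
derived equivalent to a twisted form of the dual torus. We give a
one-page proof. The deformed Poincar\'e bundle is induced from the
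ordinary one both as a left module and as a right module. It follows
that the deformed transform is faithful, and that on morphisms out of
an induced object it maps between spaces of equal finite dimension.
Every object is a summand of an induced one, which gives the
equivalence. The proof needs no group actions on categories, no
coherence diagrams, no Serre duality and no inverse to the deformed
kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(\C^\times)^g/\Gamma$ be a complex torus, and let $\lambda$ be a
$2$-cocycle on the character lattice of $(\C^\times)^g$ with values in
the $N$-th roots of unity. Okuda \cite{Ok} attaches to $\lambda$ a
non-commutative torus $X_\lambda$, a twisted dual torus
$\hat X^\lambda$ and a deformed Poincar\'e bundle. His main theorem
\cite[\S8]{Ok} says that the resulting integral functor
\[
  \FM_\lambda\colon D^b(\hat X^\lambda)\longrightarrow D^b(X_\lambda)
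\]
is an equivalence.

\subsection*{Previous results}
The undeformed duality is due to Mukai \cite{Mu} for abelian varieties.
For complex tori see Ben-Bassat, Block and Pantev \cite{BBP}, who also
treat formal deformations, and Liu \cite{Liu}. Okuda starts from the
undeformed transform $\Phi$ of a finite quotient of $X$. Following an
idea of Sosna \cite{So}, he then takes five steps
\cite[\S\S8--11]{Ok}.
\begin{enumerate}
\item[(i)] He develops twisted equivariant categories and their derived
functors.
\item[(ii)] He makes $\Phi$ equivariant, which requires a pentagon
identity.
\item[(iii)] He identifies the induced functor with $\FM_\lambda$,
which requires a second equivariance check. This gives full
faithfulness.
\item[(iv)] He proves that two categories are Calabi--Yau and uses this
to construct a right adjoint.
\item[(v)] He repeats the full faithfulness argument for the adjoint.
\end{enumerate}
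The general theory of equivariant derived categories \cite{El,KS,BO},
as used for twisted abelian varieties in \cite{LLT}, offers a
substitute for (iv) and (v). It still needs the framework (i) and the
verifications (ii) and (iii).

There are also broader dualities in other settings. Polishchuk
\cite{Po} constructs twisted equivalences for abelian varieties from
symplectic biextensions. Antweiler and Block \cite{AB} prove a duality
with no root-of-unity hypothesis for cohesive modules over
non-commutative Dolbeault algebras, by way of a Grauert theorem for
Fr\'echet algebras.

\subsection*{What is new}
We give a new proof of Okuda's theorem, for the same functor and for
all complex tori, algebraic or not. It uses none of the steps (i)--(v)
and no result of \cite{Ok}. Cancelling tensor products shows that
$\FM_\lambda$ and $\Phi$ are intertwined both by restriction and by
extension of scalars. The new observation is that \emph{no
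compatibility between these two isomorphisms has to be checked}: the
first makes $\FM_\lambda$ faithful, and a dimension count then makes it
full (Lemma~\ref{lem}).

The two intertwining relations are modelled on the ``lifts'' of
Bridgeland and Maciocia \cite[\S4]{BM}. The splitting that we use is
Maschke's averaging argument; see \cite{Ba} for its role in
triangulated categories.

Section~\ref{statement} recalls the definitions, and
Section~\ref{proof} is the whole proof. Section~\ref{complements}
transfers the result to the other model of the non-commutative torus in
\cite{Ok}. Like Okuda, we use the undeformed duality. The appendix
includes a short proof of it for completeness.

\section{The statement}\label{statement}

Modules are right modules unless we say otherwise. For a coherent sheaf
of rings $\cR$, let $D(\cR)$ be the derived category of complexes of
$\cR$-modules with bounded coherent cohomology. This is the usual
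meaning of $D^b$ on a complex manifold (see \S\ref{convention}). If
$\cR$ is an $\cO$-algebra that is locally free of finite rank, an
$\cR$-module is coherent exactly when it is $\cO$-coherent.

\subsection*{The data}
Let $Y$ be a complex torus of dimension $g$ with dual $\hat Y$. Let
$G\subset\hat Y$ be a finite subgroup, written additively, and put
$\hat X=\hat Y/G$. Let $\lambda\colon G\times G\to\C^\times$ satisfy
\[
  \lambda(k,l)\lambda(k+l,m)=\lambda(l,m)\lambda(k,l+m),
  \qquad \lambda(0,k)=\lambda(k,0)=1 .
\]
In \cite[\S5]{Ok}, $G$ is the quotient $\hat K$ of the character
lattice by the radical of the commutator form, $Y=X/K$ for the dual
group $K\subset(\C^\times)^g$, and the cocycle is represented by a
bilinear one on $G$. We do not need these extra conditions.

Let $Q$ be the Poincar\'e bundle on $Y\times\hat Y$, trivialized along
$\{0\}\times\hat Y$. Put $L_k=Q|_{Y\times\{k\}}$, and let $R_k$ be
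translation by $k$ on $\hat Y$. There are unique isomorphisms
$L_k\otimes L_l\cong L_{k+l}$ and $Q\otimes L_k\cong R_k^*Q$ that
respect the trivializations, and we treat them as identities.

\subsection*{The two categories}
The non-commutative torus $X_\lambda$ is the ringed space $(Y,\cA)$,
where
\[
  \cA=\bigoplus_{k\in G}L_k,\qquad \cA_0=\cO_Y,
\]
and the product $L_k\otimes L_l\to L_{k+l}$ is the scalar
$\lambda(k,l)$. Thus $D^b(X_\lambda)=D(\cA)$.

A $\lambda$-twisted sheaf on $\hat X$ is an $\cO_{\hat Y}$-module $M$
with isomorphisms $\rho_k\colon M\to R_k^*M$ such that
$R_k^*\rho_l\circ\rho_k=\lambda(k,l)\rho_{k+l}$. The map
$\tau\colon\hat Y\to\hat X$ is a finite unramified covering. Hence
$\tau_*$ identifies $\cO_{\hat Y}$-modules with modules over
$\cB_0=\tau_*\cO_{\hat Y}$, compatibly with tensor products and
cohomology. We make this identification silently, and likewise for
$Y\times\hat Y\to Y\times\hat X$. Writing $\rho_k(m)=mu_k$, we see that
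a twisted sheaf is the same as a module over the $\cO_{\hat X}$-algebra
\[
  \cB=\bigoplus_{k\in G}\cB_0u_k,\qquad
  u_ku_l=\lambda(k,l)u_{k+l},\qquad u_kf=(f\circ R_k)u_k .
\]
Thus $D^b(\hat X^\lambda)=D(\cB)$.

\subsection*{The functor}
Let $p$ and $q$ be the projections of $Y\times\hat X$ to $Y$ and
$\hat X$. We keep the names $\cA,\cB,\cB_0$ for the pull-backs of these
algebras. The deformed Poincar\'e bundle of \cite[\S8]{Ok} is
\[
  P=\bigoplus_{l\in G}P_l,\qquad P_l=Q\otimes L_l=R_l^*Q .
\]
The algebra $\cA$ acts on $P=Q\otimes\cA$ by right multiplication. The
element $u_k$ acts on the left by the map $P\to R_{-k}^*P$ that sends
$P_l$ to $R_{-k}^*P_{k+l}=P_l$ by the scalar $\lambda(k,l)$. The cocycle
identity says that these actions make $P$ a $(\cB,\cA)$-bimodule.
Since $u_k$ maps $P_0=Q$ bijectively onto $P_k$, the definition gives
\begin{align}
  P&\cong\cB\otimes_{\cB_0}Q &&\text{as a left $\cB$-module,}
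  \label{left}\\
  P&=Q\otimes_{\cO}\cA &&\text{as a $(\cB_0,\cA)$-bimodule.}
  \label{right}
\end{align}
These are the only properties of the bimodule $P$ that we shall use.

Okuda's functor pulls a twisted sheaf $M$ back, tensors it with $P$,
descends the result to $Y\times\hat X$, and applies $Rp_*$. Descent
means taking invariants of the $G$-action
$m\otimes\phi\mapsto mu_k\otimes u_k^{-1}\phi$ on
$q^*M\otimes_{\cB_0}P$. Averaging identifies the invariants with the
coinvariants, which are $q^*M\otimes_{\cB}P$. So the deformed transform
$F=\FM_\lambda$ and the classical transform $\Phi$ from $\hat Y$ to $Y$
are
\[
  F(M)=Rp_*(q^*M\otimes_{\cB}P),\qquad
  \Phi(E)=Rp_*(q^*E\otimes_{\cB_0}Q).
\]
The functors inside the parentheses are exact, the first one by
\eqref{left}.

\begin{theorem}[Okuda]\label{main}
The functor $F$ is an equivalence $D(\cB)\to D(\cA)$.
\end{theorem}

\section{The proof}\label{proof}

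We use three standard facts.
\begin{enumerate}
\item[(A)] The functor $\Phi\colon D(\cO_{\hat Y})\to D(\cO_Y)$ is an
equivalence (\cite{Mu,BBP,Liu}, or the appendix).
\item[(B)] Morphism spaces in $D(\cO_{\hat Y})$ are finite-dimensional.
This is the Cartan--Serre finiteness theorem, applied to the coherent
cohomology sheaves of $R\mathcal Hom(E,E')$.
\item[(C)] Idempotents split in a triangulated category with a bounded
$t$-structure \cite{LC}, and hence in $D(\cB)$.
\end{enumerate}

All categories and functors are $\C$-linear. Call an adjunction
$I\dashv U$ \emph{split} if its counit $\varepsilon_M\colon IUM\to M$
has a section for every $M$.

\begin{lemma}\label{lem}
Let $U\colon\cC\to\cC_0$ and $V\colon\cD\to\cD_0$ have left adjoints
$I$ and $J$, with both adjunctions split. Assume that morphism spaces
in $\cC_0$ are finite-dimensional and that idempotents split in $\cC$.
Let $F\colon\cC\to\cD$ be a functor and $\Phi\colon\cC_0\to\cD_0$ an
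equivalence such that
\[
  VF\cong\Phi U,\qquad FI\cong J\Phi .
\]
Then $F$ is an equivalence.
\end{lemma}

\begin{proof}
\emph{Faithful.} Let $f\colon M\to N$ satisfy $Ff=0$. Then
$\Phi Uf=0$, so $Uf=0$, and so
$f\circ\varepsilon_M=\varepsilon_N\circ IUf=0$. Since $\varepsilon_M$
has a section, $f=0$.

\emph{Full.} For $E\in\cC_0$ and $N\in\cC$ we have
\begin{align*}
  \Hom(FIE,FN)&\cong\Hom(J\Phi E,FN)\cong\Hom(\Phi E,VFN)\\
  &\cong\Hom(\Phi E,\Phi UN)\cong\Hom(E,UN)\cong\Hom(IE,N).
\end{align*}
Thus $F\colon\Hom(IE,N)\to\Hom(FIE,FN)$ is an injection between spaces
of the same finite dimension, and so it is bijective. Now let
$h\colon FM\to FN$ be any morphism, and let $s$ be a section of
$\varepsilon_M$. The case $E=UM$ gives $h\circ F\varepsilon_M=Ff$ for
some $f$. Then $h=F(f\circ s)$.

\emph{Essentially surjective.} Given $Z\in\cD$, choose $E$ with
$\Phi E\cong VZ$. Then $Z$ is a retract of $JVZ\cong FIE$. As $F$ is
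fully faithful, the corresponding idempotent of $FIE$ is $Fe$ for an
idempotent $e$ of $IE$. If $M$ is the image of $e$, then $FM\cong Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U\colon D(\cB)\to D(\cB_0)=D(\cO_{\hat Y})$ and
$V\colon D(\cA)\to D(\cO_Y)$ be restriction of scalars. Let
$I=-\otimes_{\cB_0}\cB$ and $J=-\otimes_{\cO_Y}\cA$. All four functors
are exact on modules and preserve coherence. So the usual adjunctions
$I\dashv U$ and $J\dashv V$ pass termwise to the derived categories.

\emph{The adjunctions are split.} Let $\cR$ be $\cA$ or $\cB$. This
algebra is $G$-graded, and each $\cR_k$ locally contains a unit $u_k$;
for $\cA$, take a local generator of $L_k$. For an $\cR$-module $M$,
define
\[
  s\colon M\to M\otimes_{\cR_0}\cR,\qquad
  s(m)=\frac1{|G|}\sum_{k\in G}mu_k^{-1}\otimes u_k .
\]
Replacing $u_k$ by $cu_k$ with $c\in\cR_0^\times$ changes nothing, so
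$s$ is globally defined. For $r\in\cR_l$, moving
$u_{k-l}ru_k^{-1}\in\cR_0$ across the tensor sign gives
$mru_k^{-1}\otimes u_k=mu_{k-l}^{-1}\otimes u_{k-l}r$. Hence $s$ is
$\cR$-linear. It is a section of the counit and is natural in $M$, so
it applies to complexes.

\emph{The two isomorphisms.} By \eqref{left},
\[
  VF(M)\cong Rp_*(q^*M\otimes_{\cB}\cB\otimes_{\cB_0}Q)
  \cong Rp_*(q^*M\otimes_{\cB_0}Q)=\Phi U(M).
\]
In particular, $F(M)$ has bounded coherent cohomology. By
\eqref{right},
\[
  FI(E)=Rp_*(q^*E\otimes_{\cB_0}\cB\otimes_{\cB}P)
  \cong Rp_*(q^*E\otimes_{\cB_0}Q\otimes_{\cO}\cA)
  \cong\Phi(E)\otimes_{\cO_Y}\cA=J\Phi(E).
\]
Here $Rp_*$ commutes with restriction of scalars because flasque
resolutions compute it. The last isomorphism is the projection formula,
and it holds in $D(\cA)$. Indeed, $\cA$ is locally free of finite rank
on $Y$. So if $C$ is a flasque resolution, then so is $C\otimes\cA$,
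and the $\cA$-linear map $p_*C\otimes\cA\to p_*(C\otimes\cA)$ is an
isomorphism.

By (A), (B) and (C), Lemma~\ref{lem} applies.
\end{proof}

\section{Complements}\label{complements}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection{The Laurent series model}
The abstract of \cite{Ok} states the result for a second model
$\mathsf X_\lambda=(|X|,\cS)$. Here $|X|=(\mathbb R_{>0})^g/\Gamma$,
and $\cS$ is the sheaf of convergent Laurent series in which monomials
multiply by $t*t'=\lambda(t,t')tt'$. After rescaling monomials by
constants of modulus one, we may assume that $\lambda$ is pulled back
from $G$.

Taking absolute values gives a proper map $w\colon Y=X/K\to|X|$. The
bundle $L_k$ is the $K$-eigensheaf of the direct image of $\cO_X$ that
is locally generated by a monomial of class $k$. So sorting monomials
by their class in $G$ gives $\cS=w_*\cA$ as sheaves of rings. The next
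proposition, whose proof follows the idea of \cite[\S4]{Ok}, turns
Theorem~\ref{main} into an equivalence
$D^b(\hat X^\lambda)\simeq D^b(\mathsf X_\lambda)$.

\begin{proposition}
The sheaf of rings $\cS$ is coherent. The functors
$w_*\colon\coh\cA\to\coh\cS$ and $Rw_*\colon D(\cA)\to D(\cS)$ are
equivalences. In particular, $\coh\cS$ is abelian.
\end{proposition}

\begin{proof}
We work locally on $|X|$. The preimage of a small box is a finite free
quotient of a product of annuli, so it is Stein. Let $N$ be a coherent
$\cA$-module on such a preimage. Cartan's Theorem B gives $R^iw_*N=0$
for $i>0$, so $w_*$ is exact on coherent modules. Theorem A and
properness give, for each $r$ and after shrinking the box, an exact
sequence
\begin{equation}\label{resolution}
  \cA^{n_r}\to\dots\to\cA^{n_0}\to N\to0 .
\end{equation}
Applying $w_*$ gives a partial free resolution of $w_*N$. In
particular, $w_*N$ is locally finitely presented.

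Every map $\cS^m\to\cS^n$ is the direct image of the map
$\cA^m\to\cA^n$ with the same matrix. Its kernel and cokernel therefore
have the form $w_*N$. Hence $\cS$ is coherent, and the coherent
$\cS$-modules are exactly those that locally have this form.

The left adjoint $w^*=w^{-1}(-)\otimes_{w^{-1}\cS}\cA$ carries the
partial free resolution of $w_*N$ back to \eqref{resolution}. As $r$ is
arbitrary, the counit $Lw^*Rw_*N\to N$ is an isomorphism. By the
triangle identity, the unit is an isomorphism on $w_*N$, and hence on
every coherent $\cS$-module. Truncation triangles extend both
statements to bounded complexes with coherent cohomology.
\end{proof}

\subsection{The meaning of $D^b$}\label{convention}
If $Y$ is an abelian variety, Theorem~\ref{main} also holds for the
bounded derived categories of the abelian categories $\coh\cB$ and
$\coh\cA$. Indeed, let $\cR$ be $\cA$ or $\cB$. The natural functor
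$D^b(\coh\cR_0)\to D(\cR_0)$ is an equivalence by GAGA. So
Lemma~\ref{lem} shows that $D^b(\coh\cR)\to D(\cR)$ is one too.

For arbitrary tori our convention is forced, already when $G=0$. On a
very general torus $Y$ of dimension $g\ge3$, the reflexive sheaves are
the iterated extensions of line bundles in $\operatorname{Pic}^0Y$
\cite{Ve}. These form an abelian subcategory of $\coh Y$. Its inclusion
has the exact left adjoint $E\mapsto E^{**}$, which kills the
skyscraper sheaf $\C_0$. Hence $\Hom(\C_0[-g],\cO_Y)=0$ in
$D^b(\coh Y)$. But $\C_0[-g]$ and $\cO_Y$ are the transforms of
$\cO_{\hat Y}$ and $\C_0$, and $\Hom(\cO_{\hat Y},\C_0)\ne0$. So even
the undeformed duality fails for $D^b(\coh)$.

\appendix
\section{The undeformed duality}

We prove (A) by Mukai's argument, computing the cohomology of $Q$ with
Fourier series (compare \cite{Ke}). Nothing here is new. We use
Grauert's coherence theorem, flat base change and the projection
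formula for proper maps and bounded coherent complexes; see \cite{Liu}
for the analytic setting.

Let $\hat p\colon Y\times\hat Y\to\hat Y$ be the projection. We claim
that
\begin{equation}\label{poincare}
  R\hat p_*Q\cong\C_0[-g].
\end{equation}
Let $W$ be the space of constant $(0,1)$-forms on $Y$, with a Hermitian
norm. The unitary characters $e_\ell$ of $Y$ are indexed by a lattice
$\Lambda\subset W$ through $\bar\partial e_\ell=e_\ell\,\ell$. We have
$\hat Y=W/\Lambda$. The pull-back of $Q$ to $Y\times W$ is the trivial
smooth line bundle with operator $\bar\partial+\xi\wedge{}$, where
$\xi\in W$.

So $R\hat p_*Q$ is locally computed by the relative Dolbeault complex
of series $\sum_\ell e_\ell\,\alpha_\ell(\xi)$. The coefficients
$\alpha_\ell$ are holomorphic, take values in $\bigwedge^\bullet W$,
and decrease rapidly in $\ell$, locally uniformly in $\xi$. The
differential acts on $\alpha_\ell$ by $(\xi+\ell)\wedge{}$.

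Fix $\xi_0\in W$, let $\delta$ be the least non-zero value of
$|\xi_0+\ell|$, and work on the ball $|\xi-\xi_0|<\delta/2$. For each
$\ell\ne-\xi_0$, choose a linear form $v_\ell$ on $W$ of norm one with
$v_\ell(\xi_0+\ell)=|\xi_0+\ell|$. Then
$|v_\ell(\xi+\ell)|\ge\delta/2$ on the ball. Interior multiplication by
$v_\ell/v_\ell(\xi+\ell)$ is a contracting homotopy for the $\ell$-th
mode. It is holomorphic in $\xi$ and bounded independently of $\ell$,
so it preserves rapid decrease. These modes therefore form an acyclic
direct summand. If $\xi_0\notin\Lambda$, nothing remains. If
$\xi_0\in\Lambda$, what remains is the Koszul complex of $\xi-\xi_0$,
whose only cohomology is $\C_{\xi_0}$ in degree $g$. This proves
\eqref{poincare}.

Let $\Psi\colon D(\cO_Y)\to D(\cO_{\hat Y})$ be the integral functor
with kernel $Q^{-1}$. Let $d\colon\hat Y\times\hat Y\to\hat Y$ be the
difference map, which is flat. On $Y\times\hat Y\times\hat Y$ we have
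$\mathrm{pr}_{12}^*Q\otimes\mathrm{pr}_{13}^*Q^{-1}\cong(1\times d)^*Q$.
By base change and the projection formula, $\Psi\Phi$ is the integral
functor with kernel
\[
  R\mathrm{pr}_{23*}(1\times d)^*Q\cong d^*R\hat p_*Q
  \cong d^*\C_0[-g]=\cO_\Delta[-g].
\]
Hence $\Psi\Phi\cong[-g]$. The bundle $Q$ also exhibits $Y$ as the dual
of $\hat Y$, so the same argument gives $\Phi\Psi\cong[-g]$. \qed

\begin{thebibliography}{BBP}

\bibitem[AB]{AB} P.~Antweiler and J.~Block, \emph{A noncommutative
Grauert theorem and Fourier--Mukai duality for generalized complex
tori}, arXiv:2610.01945.

\bibitem[Ba]{Ba} P.~Balmer, \emph{Separability and triangulated
categories}, Adv. Math. \textbf{226} (2011), 4352--4372.

\bibitem[BO]{BO} T.~Beckmann and G.~Oberdieck, \emph{On equivariant
derived categories}, Eur. J. Math. \textbf{9} (2023).

\bibitem[BBP]{BBP} O.~Ben-Bassat, J.~Block and T.~Pantev,
\emph{Non-commutative tori and Fourier--Mukai duality}, Compos. Math.
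\textbf{143} (2007), 423--475.

\bibitem[BM]{BM} T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai
transforms for quotient varieties}, arXiv:math/9811101.

\bibitem[El]{El} A.~Elagin, \emph{On equivariant triangulated
categories}, arXiv:1403.7027.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Complex Abelian Varieties and Theta
Functions}, Springer, 1991.

\bibitem[KS]{KS} A.~Krug and P.~Sosna, \emph{Equivalences of
equivariant derived categories}, arXiv:1411.0824.

\bibitem[LC]{LC} J.~Le and X.-W.~Chen, \emph{Karoubianness of a
triangulated category}, J. Algebra \textbf{310} (2007), 452--457.

\bibitem[LLT]{LLT} Z.~Li, Z.~Lu and Z.~Tang, \emph{Derived isogenies
between abelian varieties}, arXiv:2510.22612.

\bibitem[Liu]{Liu} H.~Liu, \emph{Fourier--Mukai transform on complex
tori, revisited}, preprint, version of March 2026.

\bibitem[Mu]{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$
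with its application to Picard sheaves}, Nagoya Math. J. \textbf{81}
(1981), 153--175.

\bibitem[Ok]{Ok} N.~Okuda, \emph{Fourier--Mukai transforms for
non-commutative complex tori}, arXiv:2301.03745.

\bibitem[Po]{Po} A.~Polishchuk, \emph{Symplectic biextensions and a
generalization of the Fourier--Mukai transform}, Math. Res. Lett.
\textbf{3} (1996), 813--828.

\bibitem[So]{So} P.~Sosna, \emph{Linearisations of triangulated
categories with respect to finite group actions}, Math. Res. Lett.
\textbf{19} (2012), 1007--1020.

\bibitem[Ve]{Ve} M.~Verbitsky, \emph{Coherent sheaves on generic
compact tori}, in Algebraic Structures and Moduli Spaces, CRM Proc.
Lecture Notes \textbf{38}, Amer. Math. Soc., 2004.

\end{thebibliography}

\end{document}
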